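\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Sharp thresholds for NLS ground states on star graphs]{Doubly nonlinear Schr\"odinger ground states on star graphs: sharp thresholds for all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the ground states of prescribed mass for the NLS energy on a star graph with $N\ge3$ half--lines, with a focusing power $p>2$ on the edges and a focusing power $q>0$ at the vertex. For $2<p<6$ and $2<q<4$ we compute the critical mass discovered by Adami, Boni and Dovetta. When $q=p/2+1$ we determine their critical number of half--lines and prove that it is at least three, as their numerics suggested.

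The remaining powers behave differently. For $p<6$ and $q<2$, ground states exist at every mass and lose their symmetry abruptly at a single threshold. For $p<6$ and $q=4$, they exist in a bounded window of masses away from zero. For $p=6$ and $q=4$, they exist only on three half--lines and at one mass. Finally, if both powers are supercritical, the threshold theorem holds on the Pohozaev set, with small and large masses exchanged.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimizers of the energy
\begin{equation}\label{F}
F_{p,q}(u)=\frac12\int_{S_N}|u'|^2\,dx-\frac1p\int_{S_N}|u|^p\,dx-\frac1q|u(0)|^q
\end{equation}
on the set
\[
H^1_\mu(S_N):=\big\{u\in H^1(S_N):\|u\|_{L^2(S_N)}^2=\mu\big\},\qquad\mu>0 .
\]
The star graph $S_N$ consists of $N$ copies of $[0,+\infty)$ sharing the vertex $0$, and we always assume $N\ge3$. An element of $H^1(S_N)$ is an $N$--tuple $u=(u_1,\dots,u_N)$ of real functions in $H^1(\R^+)$ with a common value $u(0)$. It is \emph{radial} if $u_1=\dots=u_N$. We write
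\[
\F_{p,q}(\mu):=\inf_{u\in H^1_\mu(S_N)}F_{p,q}(u),
\]
and a function attaining this level is a \emph{ground state} at mass $\mu$. Minimizers are always counted up to sign. Our purpose is to find all the ground states, for every $p>2$, $q>0$ and $\mu>0$.

Without the vertex term there are no ground states, because minimizing sequences escape along a half--line \cite{ACFN12,AST}. A linear attractive delta, namely $q=2$, restores existence at small masses \cite{ACFN14}, and the corresponding radial state is a local minimizer at every mass \cite{ACFN16}. On the real line, Boni and Dovetta \cite{BD} solved the problem for $2<p\le6$ and $2<q\le4$.

The closest work to ours is that of Adami, Boni and Dovetta \cite{ABD}, who studied \eqref{F} for $2<p<6$ and $2<q<4$. They proved that there is a critical mass $\mu_{p,q}$ such that ground states exist exactly for $\mu\le\mu_{p,q}$ if $q<\frac p2+1$, and exactly for $\mu\ge\mu_{p,q}$ if $q>\frac p2+1$. If $q=\frac p2+1$ the mass is irrelevant, and existence is equivalent to $N\le N_p$ for some integer $N_p\ge2$. Neither threshold was determined there. As to $N_p$, it was shown that $N_p\to+\infty$ as $p\to2^+$, that $N_p\in\{2,3,4\}$ for $p\ge4$, and that $N_p=3$ for $p$ near $4$ or $6$. The bound $N_p\ge3$ for all $p$ was supported numerically and left open. Later papers treat general non--compact graphs, in the same range of powers \cite{BD2}, and a defocusing standard term on the line \cite{BBDT}.

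To state the results, set
\[
\sigma:=\frac2{p-2},\qquad \I(t):=\int_t^1(1-s^2)^{\sigma-1}\,ds\quad(-1\le t\le1),
\]
and, if $p\ne6$,
\[
\alpha:=\frac2{6-p},\qquad\beta:=\frac{p-2}{6-p},\qquad\gamma:=\frac{2q-p-2}{6-p}.
\]
We shall prove that, whenever
\begin{equation}\label{range}
2<p<6,\quad0<q\le4,\qquad\text{or}\qquad p>6,\quad q>4,
\end{equation}
the equation
\begin{equation}\label{tstar}
\left(\frac{N\I(t)}{2\I(0)}\right)^{2\beta}+\frac{(p-2)\gamma}{q}\,\frac{t(1-t^2)^\sigma}{\I(t)}=1
\end{equation}
has exactly one solution $t_*\in(0,1)$. We then define
\begin{equation}\label{Lambda}
\Lambda=\Lambda(p,q,N):=N\sqrt{\frac2p}\;\frac{t_*}{(1-t_*^2)^{\frac{q-2}{p-2}}}\left(\frac{\sqrt{2p}}{p-2}\,N\I(t_*)\right)^{\gamma}.
\end{equation}
Our first theorem merges the two thresholds of \cite{ABD} into one explicit condition and includes both endpoints in $q$.

\begin{theorem}\label{thm:main}
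Let $p\in(2,6)$.
\begin{itemize}
\item[(i)] If $2\le q<4$, there is a ground state at mass $\mu$ if and only if $\mu^\gamma\ge\Lambda$. In particular, $\mu_{p,q}=\Lambda^{1/\gamma}$ for $q\neq\frac p2+1$.
\item[(ii)] If $q=4$, then $0<\Lambda<N^2/2$, and there is a ground state at mass $\mu$ if and only if $\Lambda\le\mu<N^2/2$. For $\mu\ge N^2/2$ one has $\F_{p,4}(\mu)=-\infty$.
\end{itemize}
In both cases the ground state is unique, radial and decreasing.
\end{theorem}

For example, if $p=q=4$ then $t_*=\frac{N^2-4}{N^2+2}$, and the window in (ii) is
\[
\frac{N^2(N^2-4)}{2(N^2-1)}\le\mu<\frac{N^2}2 .
\]
When $q=\frac p2+1$ we have $\gamma=0$, and the condition for existence is $\Lambda\le1$. The next theorem solves this inequality.

\begin{theorem}\label{thm:bal}
For every $N\ge3$, the equation $N\I\big(\sqrt{p/(p+2N^2)}\big)=2\I(0)$ in the unknown $p>2$ has exactly one solution $p_N$. One has
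\[
6=p_3>p_4>p_5>\cdots,\qquad \frac52<p_4<\frac83,\qquad p_N-2\sim\frac{2}{N^2\log N}\quad\text{as }N\to+\infty.
\]
If $p\in(2,6)$ and $q=\frac p2+1$, ground states exist at every mass when $p\le p_N$, and at no mass when $p>p_N$. Thus $N_p=N$ exactly for $p_{N+1}<p\le p_N$. In particular:
\begin{itemize}
\item[(i)] $N_p\ge3$ for all $p\in(2,6)$, and $N_p=3$ for all $p\in[\frac83,6)$;
\item[(ii)] $N_p$ is non--increasing in $p$ and takes every integer value $N\ge3$;
\item[(iii)] $N_p\sim2\big((p-2)|\log(p-2)|\big)^{-1/2}$ as $p\to2^+$.
\end{itemize}
\end{theorem}

For $q<2$ the vertex attracts even a distant soliton, so nothing escapes to infinity. There is still a single threshold, but it now separates radial ground states from non--radial ones.

\begin{theorem}\label{thm:sub}
Let $p\in(2,6)$ and $q\in(0,2)$. Ground states exist at every mass, and there is $\mu_*>0$ such that
\begin{itemize}
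\item[(i)] for $\mu<\mu_*$ the ground state is unique, radial and decreasing;
\item[(ii)] for $\mu>\mu_*$ there are exactly $N$ ground states, which differ by a permutation of the half--lines. Each has its maximum in the interior of one half--line, and equals one and the same decreasing function on all the others;
\item[(iii)] for $\mu=\mu_*$ there are exactly $N+1$ ground states, one as in (i) and $N$ as in (ii).
\end{itemize}
\end{theorem}

The value of $\mu_*$ is determined by the explicit system \eqref{system} below. At the critical power $p=6$ the answer depends on the mass $\mu_\R=\sqrt3\pi/2$ of the solitons.

\begin{theorem}\label{thm:crit}
Let $p=6$ and $q\in(0,4]$. If $\mu>\mu_\R$, then $\F_{6,q}(\mu)=-\infty$. If $\mu\le\mu_\R$, set $C_{N,\mu}:=\frac N{\sqrt3}\cot\frac{\pi\mu}{N\mu_\R}$.
\begin{itemize}
\item[(i)] For $q<4$ there is exactly one ground state. It is radial and decreasing, and
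\[
\F_{6,q}(\mu)=-\frac{4-q}{4q}\,C_{N,\mu}^{-q/(4-q)} .
\]
\item[(ii)] For $q=4$ one has $\F_{6,4}(\mu)=0$, and this level is attained if and only if $N=3$ and $\mu=\mu_\R$. The ground states are then the mass--preserving dilations of one radial function.
\end{itemize}
\end{theorem}

Note that (i) includes the mass $\mu_\R$, at which the energy on the line is unbounded from below \cite{BD}.

If $p>6$ or $q>4$, the dilations $u^s:=\sqrt s\,u(s\,\cdot)$ of any $u$ with $u(0)\ne0$ satisfy $F_{p,q}(u^s)\to-\infty$ as $s\to+\infty$. Hence Theorems \ref{thm:main}--\ref{thm:crit} describe all the ground states for all the powers. When both powers are supercritical, the usual substitute for global minimization \cite{J,S} is minimization on the Pohozaev set
\[
\PP_\mu:=\Big\{u\in H^1_\mu(S_N):\|u'\|_2^2=\frac{p-2}{2p}\|u\|_p^p+\frac12|u(0)|^q\Big\}.
\]
This problem is governed by the same constant.

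\begin{theorem}\label{thm:super}
Let $p>6$ and $q>4$. Then $F_{p,q}$ has a minimizer on $\PP_\mu$ if and only if $\mu^\gamma\ge\Lambda$. This means $\mu\ge\Lambda^{1/\gamma}$ if $q<\frac p2+1$ and $\mu\le\Lambda^{1/\gamma}$ if $q>\frac p2+1$, and it never happens if $q=\frac p2+1$. The minimizer is unique, and it is a radial decreasing stationary state.
\end{theorem}

When only one power is supercritical, we claim nothing beyond the absence of ground states.

The proofs start from the replacement of a function by pieces of solitons. This device comes from \cite{AST,ACFN16}, and it was used in \cite{ACFN16,ABD} to study local minimality. We use it globally, to minimize the standard energy when both the mass and the value at the vertex are prescribed. That auxiliary problem does not involve $q$, which is why all the powers can be reached. For Theorem \ref{thm:bal}, the key observation is that $\Lambda$ is a multiple of a quantile of Student's distribution with $4/(p-2)$ degrees of freedom.

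\medskip
In Section \ref{sec:prel} we recall some facts on solitons and analyse the stationary states of unit mass. Section \ref{sec:char} treats the problem with prescribed vertex value and derives an existence criterion. Theorems \ref{thm:main}--\ref{thm:crit} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:super} in Section \ref{sec:super}.

\smallskip
\textbf{Notation.} We write $\|\cdot\|_r$ for the $L^r$ norm and $E(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p$ for the standard energy, both computed on the domain of $u$. We also set $\kappa:=2\sigma-1=\frac{6-p}{p-2}$ and $c_p:=\frac{\sqrt{2p}}{p-2}$.

\section{Preliminaries}\label{sec:prel}

\subsection{Solitons and their pieces}
The soliton of frequency $\omega>0$ is the solution
\[
\phi_\omega(x)=\Big(\frac{p\omega}2\Big)^{\sigma/2}\operatorname{sech}^{\sigma}\Big(\frac{\sqrt\omega\,x}{\sigma}\Big)
\]
of $u''+|u|^{p-2}u=\omega u$ on $\R$. For $p\ne6$ exactly one soliton has mass $1$, and we call $\Eps$ its energy. We use the following standard facts, see \cite{C} for the line and \cite{ACFN12,AST} for graphs.
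\begin{itemize}
\item[(a)] If $p\le6$, then $\phi_\omega$ minimizes $E$ among the functions on $\R$ with its mass, and every such minimizer is a soliton up to sign and translation. If $p=6$, solitons have mass $\mu_\R$ and zero energy, $E$ is positive at smaller masses, and $E$ takes negative values at each larger mass.
\item[(b)] For $p>2$, solitons realize the best constant in $\|u\|_p^p\le K_p\|u\|_2^{p/2+1}\|u'\|_2^{p/2-1}$ on $\R$. By symmetric rearrangement, the inequality holds on $S_N$ with the same constant.
\item[(c)] If $p<6$, then $E(u)>\Eps$ for every $u\in H^1_1(S_N)$.
\item[(d)] By truncation and translation, the norms $\|v'\|_2$, $\|v\|_p$ of any $v\in H^1_\mu(\R)$ are limits of those of functions in $H^1_\mu(S_N)$ that vanish at the vertex.
\end{itemize}
We also need the elementary estimates
\begin{equation}\label{trace}
u(0)^2\le2\|u_i\|_2\|u_i'\|_2,\qquad Nu(0)^2\le2\|u\|_2\|u'\|_2 .
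\end{equation}

For $t\in(-1,1)$, let $\phi_{\omega,t}$ be the restriction to $\R^+$ of $\phi_\omega(\cdot+a)$, where $\tanh(\sqrt\omega a/\sigma)=t$. It is decreasing if $t\ge0$ and has an interior maximum if $t<0$.

\begin{lemma}\label{lem:piece}
The value $h$ at the origin, the mass $m$ and the energy of $\phi_{\omega,t}$ are
\begin{gather}
h=\Big(\frac{p\omega}2(1-t^2)\Big)^{\sigma/2},\qquad m=c_p\Big(\frac{p\omega}2\Big)^{\kappa/2}\I(t),\label{hm}\\
E(\phi_{\omega,t})=-\frac{6-p}{2(p+2)}\,\omega m+\frac2{p+2}\sqrt\omega\,th^2 .\label{Epiece}
\end{gather}
Moreover $\phi_{\omega,t}'(0)=-\sqrt\omega\,th$ and, as $(\omega,t)$ varies,
\begin{equation}\label{dE}
dE=-\frac\omega2\,dm+\sqrt\omega\,th\,dh .
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $h$ and $\phi'_{\omega,t}(0)$ are immediate, and the one for $m$ follows from the substitution $s=\tanh(\sqrt\omega x/\sigma)$. Let $v=\phi_{\omega,t}$. Integrating the identity $(v')^2=\omega v^2-\frac2pv^p$, and testing the equation with $v$, we get respectively
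\begin{equation}\label{ident}
\|v'\|_2^2=\omega m-\tfrac2p\|v\|_p^p,\qquad\|v'\|_2^2=\|v\|_p^p-\omega m+\sqrt\omega\,th^2 .
\end{equation}
These give \eqref{Epiece}. If a dot denotes the derivative with respect to a parameter, an integration by parts yields $\dot E=-\omega\int v\dot v-v'(0)\dot v(0)$, which is \eqref{dE}.
\end{proof}

\begin{lemma}\label{lem:I}
For every $p>2$ and $t\in(0,1)$,
\begin{equation}\label{Ibounds}
2\sigma t\,\I(t)<(1-t^2)^\sigma<2\sigma\,\I(t),\qquad t(1-t^2)^\sigma<(1+\kappa t^2)\,\I(t).
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities follow from $(1-t^2)^\sigma=\int_t^12\sigma s(1-s^2)^{\sigma-1}ds$. For the third, note that $\kappa>-1$. The function $\I(t)-t(1-t^2)^\sigma/(1+\kappa t^2)$ vanishes at $t=1$, and its derivative is $-2(1-t^2)^\sigma/(1+\kappa t^2)^2<0$.
\end{proof}

\subsection{Stationary states of unit mass}
Let $p\ne6$. The function $u=\mu^\alpha v(\mu^\beta\cdot)$ has $\mu$ times the mass of $v$, and
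\begin{equation}\label{scale}
F_{p,q}(u)=\mu^{2\beta+1}F^\lambda(v),\qquad\text{where}\quad F^\lambda(v):=E(v)-\frac\lambda q|v(0)|^q,\quad\lambda=\mu^\gamma .
\end{equation}
It is therefore enough to study $F^\lambda$ on $H^1_1(S_N)$ for every $\lambda>0$.

Fix an integer $0\le J<N/2$ and put $k:=N-2J$. For $t\in[0,1)$, let $u_{J,t}\in H^1_1(S_N)$ be equal to $\phi_{\omega,-t}$ on $J$ half--lines and to $\phi_{\omega,t}$ on the others. Set
\[
M_J(t):=J\I(-t)+(N-J)\I(t)=2J\I(0)+k\I(t).
\]
By \eqref{hm}, the frequency and the vertex value of $u_{J,t}$ are
\[
\omega_J=\frac2p(c_pM_J)^{-2\beta},\qquad h_J=(c_pM_J)^{-\alpha}(1-t^2)^{\sigma/2}.
\]
The vertex condition $\sum_iu_i'(0)=-\lambda u(0)^{q-1}$ associated with $F^\lambda$ holds for $u_{J,t}$ exactly when $\lambda$ is equal to
\begin{equation}\label{ell}
\ell_J(t):=k\sqrt{\omega_J}\,t\,h_J^{2-q}=k\sqrt{\frac2p}\;\frac{t\,(c_pM_J(t))^\gamma}{(1-t^2)^{\frac{q-2}{p-2}}}.
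\end{equation}
Up to scaling, these are the stationary states of \cite[Section 2]{ABD}. We define
\[
G_J(t):=F^{\ell_J(t)}(u_{J,t}),\qquad r_J(t):=\frac{k\,t(1-t^2)^\sigma}{M_J(t)},\qquad z_J(t):=r_J(t)-\kappa t^2 .
\]
By \eqref{Epiece} at $t=0$, we have $\Eps=-\frac{6-p}{2(p+2)}\cdot\frac2p(2c_p\I(0))^{-2\beta}$, which has the sign of $p-6$. Since $\ell_Jh_J^q=k\sqrt{\omega_J}\,th_J^2=\omega_Jr_J/\sigma$, summing \eqref{Epiece} over the half--lines gives
\begin{equation}\label{G}
G_J(t)=\Eps\left(\frac{2\I(0)}{M_J(t)}\right)^{2\beta}\left(1-\frac{(p-2)\gamma}q\,r_J(t)\right).
\end{equation}
The mass of $u_{J,t}$ is constant, so \eqref{dE} yields
\begin{equation}\label{dG}
\frac d{dt}F^\lambda(u_{J,t})=(\ell_J-\lambda)h_J^{q-1}h_J',\qquad G_J'=-\frac1q\,h_J^q\,\ell_J' .
\end{equation}
Finally, using $\alpha\kappa=\sigma$ and $1+\gamma\kappa=\frac{2(q-2)}{p-2}$, logarithmic differentiation shows that
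\begin{equation}\label{logder}
\frac{h_J'}{h_J}=\frac{\alpha z_J}{t(1-t^2)},\qquad\frac{\ell_J'}{\ell_J}=\frac{1-\gamma z_J}{t(1-t^2)} .
\end{equation}

In the range considered in \cite{BD,ABD}, the monotonicity of $\ell_J$ proved next is a form of the monotonicity of the mass in the frequency established there.

\begin{proposition}\label{prop:branch}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] The function $\ell_0$ is an increasing bijection of $(0,1)$ onto $(0,+\infty)$ if $q\ne4$, and onto $(0,N^2/2)$ if $q=4$. Equation \eqref{tstar} has a unique solution $t_*\in(0,1)$, and $\Lambda=\ell_0(t_*)$. Moreover, $G_0(0)>\Eps$, and $G_0(t)\le\Eps$ if and only if $\ell_0(t)\ge\Lambda$.
\item[(ii)] If $q\ge2$ and $J\ge1$, then $G_J>\Eps$ on $(0,1)$.
\item[(iii)] If $q<2$, there are $0<t_0<t_1<1$ with the following properties. The function $z_1$ is positive on $(0,t_0)$ and negative on $(t_0,1)$. The function $\ell_1$ increases strictly on $(0,t_1]$ and decreases strictly to $0$ on $[t_1,1)$. Moreover, $G_1<\Eps$ on $[t_1,1)$.
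\end{itemize}
\end{proposition}

\begin{proof}
Since $M_J\ge k\I(t)$, the last inequality in \eqref{Ibounds} gives $z_J<1$. Also, $1-\gamma=\frac{2(4-q)}{6-p}\ge0$ by \eqref{range}. Thus, by \eqref{logder},
\begin{equation}\label{pos}
\ell_J'(t)>0\qquad\text{whenever }z_J(t)\ge0 .
\end{equation}

\emph{Statement (i).} By \eqref{Ibounds} we have $r_0>2\sigma t^2>\kappa t^2$. Hence $\ell_0'>0$, and $G_0'<0$ by \eqref{dG}. Clearly $\ell_0(0)=0$. As $t\to1$ we have $2\sigma\I(t)\sim(1-t^2)^\sigma$, so \eqref{ell} gives $\ell_0(t)\sim C(1-t^2)^{\frac{q-4}{6-p}}$ for some $C>0$, with $C=N^2/2$ when $q=4$. This determines the range of $\ell_0$.

Since $\beta$ and $\Eps$ have opposite signs, $G_0(0)=(2/N)^{2\beta}\Eps>\Eps$. If $p>6$, then $r_0$ is bounded and \eqref{G} shows that $G_0(t)\to0<\Eps$ as $t\to1$. If $p<6$, we use $r_0<2\sigma t$ and
\[
1-\frac{4\gamma}q=\frac{(p+2)(4-q)}{q(6-p)}\ge0
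\]
to see that the last factor in \eqref{G} is at least $1-t$. The preceding factor grows like $(1-t)^{-4/(6-p)}$, and $4/(6-p)>1$, so that $G_0(t)\to-\infty$. In both cases $G_0$ crosses the level $\Eps$ exactly once. By \eqref{G}, the equation $G_0(t)=\Eps$ is \eqref{tstar}, and \eqref{Lambda} is \eqref{ell} at $t_*$.

\emph{Statement (ii).} If $p>6$, then $\kappa<0$ and $z_J>0$. If $p<6$, then $z_J>-\kappa$, and the affine function $1-\gamma z$ is positive on $(-\kappa,0]$ because $1+\gamma\kappa\ge0$. Together with \eqref{pos}, this shows that $\ell_J'>0$ on $(0,1)$. Hence $G_J$ is strictly decreasing. By \eqref{G}, its limit at $t=1$ is $J^{-2\beta}\Eps\ge\Eps$.

\emph{Statement (iii).} Here $p<6$ and $\kappa>0$. Differentiating $r_1$ we find
\[
t(1-t^2)z_1'=r_1(1-2t^2+z_1)-2\kappa t^2(1-t^2).
\]
Where $z_1\le0$ we have $0<r_1\le\kappa t^2$ and $1-2t^2+z_1<2(1-t^2)$, so $z_1'<0$ there. Now $z_1>0$ for small $t$, and $z_1\to-\kappa$ as $t\to1$. Therefore $z_1$ has a single zero $t_0$, after which it decreases strictly to $-\kappa$. Since $1+\gamma\kappa<0$, we have $-\kappa<1/\gamma<0$. Let $t_1>t_0$ be the point where $z_1=1/\gamma$. Then the monotonicity of $\ell_1$ follows from \eqref{logder}, and its limit from \eqref{ell}. By \eqref{dG} and \eqref{G}, $G_1$ increases strictly to $\Eps$ on $[t_1,1)$.
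\end{proof}

\section{Prescribed vertex value and characterization of ground states}\label{sec:char}

We begin with a single half--line. For $p<6$ the minimality in the next lemma is \cite[Theorem 4.1]{AST}. We give a proof because we also need the case $p=6$ and the second derivative.

\begin{lemma}\label{lem:half}
Let $p\in(2,6]$ and $h,m>0$, with $m<\mu_\R$ if $p=6$. Exactly one $\phi_{\omega,t}$ has mass $m$ and value $h$ at the origin, and it is the only minimizer of $E$ in $H^1(\R^+)$ under these two constraints. Its parameters $\omega,t$ and its energy $e(m,h)$ are smooth in $(m,h)$, with $\partial_mt<0$ and
\begin{equation}\label{de}
\omega=\frac{2h^{p-2}}{p(1-t^2)},\qquad\partial_me=-\frac\omega2,\qquad\partial_he=\sqrt\omega\,th,\qquad\partial_m^2e=\frac{b\,t}{w(t)}.
\end{equation}
Here $b>0$ depends on $(m,h)$ only through $h$ and $t^2$, and $w(t):=(1-t^2)^\sigma-\kappa t\,\I(t)>0$.
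\end{lemma}

\begin{proof}
The positivity of $w$ is clear for $t\le0$, and follows from \eqref{Ibounds} for $t>0$. Eliminating $\omega$ from \eqref{hm}, at fixed $h$ we have
\[
m=c_ph^{\frac{6-p}2}(1-t^2)^{-\frac\kappa2}\I(t),\qquad\frac{\partial m}{\partial t}=-c_ph^{\frac{6-p}2}(1-t^2)^{-\frac\kappa2-1}w(t)<0 .
\]
As $t\to1$ the mass tends to $0$. As $t\to-1$ it tends to $+\infty$ if $p<6$, and to $\mu_\R$ if $p=6$. So $(\omega,t)$ exists, is unique and is smooth in $(m,h)$. The first derivatives of $e$ come from \eqref{dE}, and the second one from $\partial_m^2e=-\frac12\partial_t\omega/\partial_tm$.

Let now $v$ satisfy the two constraints, and write $\phi_{\omega,t}=\phi_\omega(\cdot+a)$. Extend $v$ to $\R$ by $\phi_\omega(x+a)$ for $x<0$. The extension has the mass of $\phi_\omega$, so (a) gives $E(v)\ge E(\phi_{\omega,t})$. In case of equality the extension is a translated soliton. By analyticity it then equals $\phi_\omega(\cdot+a)$ on the whole line.
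\end{proof}

\begin{proposition}\label{prop:h}
Let $p\in(2,6)$. For $h>0$, consider the problem
\begin{equation}\label{Ph}
\min\big\{E(u):u\in H^1_1(S_N),\ u(0)=h\big\}.
\end{equation}
\begin{itemize}
\item[(i)] Up to a permutation of the half--lines, every minimizer is either $u_{0,t}$ with $t\ge0$, or $u_{1,t}$ with $t>0$ and $z_1(t)\le0$.
\item[(ii)] If \eqref{Ph} has a non--radial minimizer for some $h$, then it has no radial minimizer for any smaller positive value of $h$.
\end{itemize}
\end{proposition}

\begin{proof}
We omit $h$ from the notation. By Lemma \ref{lem:half}, a minimizer has the form $u_i=\phi_{\omega_i,t_i}$, and its masses minimize $\sum_ie(m_i)$ on the open simplex $\{m_i>0,\ \sum_im_i=1\}$. By \eqref{de} the frequencies $\omega_i$ coincide, and so do the numbers $|t_i|=:t$.

If two of the $t_i$ were negative, an exchange of mass between those two half--lines would have negative second variation. Hence $u=u_{0,t}$, or $u=u_{1,t}$ with $t>0$. In the latter case, say $t_1=-t$, the second variation in the direction $(N-1,-1,\dots,-1)$ is non--negative. By \eqref{de} this means
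\[
0\ge(N-1)w(t)-w(-t)=(N-2)(1-t^2)^\sigma-\kappa tM_1(t)=\frac{M_1(t)}t\,z_1(t),
\]
which proves (i).

To prove (ii), let $(m_1,m_2,\dots,m_2)$, with $m_1>m_2$, be the masses of a non--radial minimizer. For $s\ge0$ set
\[
\delta(s):=e(m_1+s)+(N-1)e(m_2)-Ne\Big(\frac{1+s}N\Big),
\]
so that $\delta(0)\le0$. By Lemma \ref{lem:half}, the frequency $\omega(m)$ decreases strictly up to the mass at which $t=0$, and then increases strictly. Thus $\omega(m_2)=\omega(m_1)\le\omega(m_1+s)$. Since $m_2<\frac{1+s}N<m_1+s$, it follows that
\[
2\delta'(s)=\omega\Big(\frac{1+s}N\Big)-\omega(m_1+s)<0 .
\]
Hence $\delta(s)<0$ for $s>0$, so no radial function minimizes $E$ with mass $1+s$ and vertex value $h$. The scaling in \eqref{scale} turns that problem into \eqref{Ph} with vertex value $(1+s)^{-\alpha}h$. As $s$ varies, this value covers $(0,h)$.
\end{proof}

We now restore the vertex term and set $f(\lambda):=\inf_{H^1_1(S_N)}F^\lambda$. For $2<q<4$, the existence criterion below was obtained in \cite{ABD} by a different argument.

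\begin{proposition}\label{prop:ex}
Let $p\in(2,6)$ and $\lambda>0$. Assume that $q\in(0,4)$, or that $q=4$ and $\lambda<N^2/2$. Then $-\infty<f(\lambda)\le\Eps$, and $f(\lambda)$ is attained if $f(\lambda)<\Eps$. Every minimizer is, up to sign, a solution of \eqref{Ph} for some $h>0$, of the form $u_{J,t}$ with $J\in\{0,1\}$ and $\ell_J(t)=\lambda$.
\end{proposition}

\begin{proof}
The upper bound follows from (d). By (b) and \eqref{trace},
\[
F^\lambda(u)\ge\frac12\|u'\|_2^2-\frac{K_p}p\|u'\|_2^{\frac p2-1}-\frac\lambda q\Big(\frac2N\|u'\|_2\Big)^{\frac q2},
\]
so $F^\lambda$ is bounded from below and coercive on $H^1_1(S_N)$.

Suppose that $f(\lambda)<\Eps$. Take a minimizing sequence, with vertex values $h_n\ge0$ and masses $m_{i,n}$ on the half--lines. The sequence is bounded in $H^1$, and (c) shows that $h_n$ stays away from $0$. By \eqref{trace}, so does each $m_{i,n}$. Along a subsequence, $h_n\to h>0$ and $m_{i,n}\to m_i>0$, with $\sum_im_i=1$. Lemma \ref{lem:half} gives
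\begin{equation}\label{reduced}
\sum_{i=1}^Ne(m_i,h)-\frac\lambda qh^q\le f(\lambda),
\end{equation}
so the corresponding pieces of solitons form a minimizer.

Finally, any minimizer has $u(0)\ne0$, by (c) and $f(\lambda)\le\Eps$. Up to sign it then solves \eqref{Ph}, so it equals $u_{J,t}$ with $J\in\{0,1\}$. The $h$--derivative of the left--hand side of \eqref{reduced} vanishes at a minimizer. By \eqref{de}, this says that $\ell_J(t)=\lambda$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:crit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=\mu^\gamma$, and note that $\gamma=1$ when $q=4$. Assume first that $q<4$, or that $q=4$ and $\lambda<N^2/2$. By Proposition \ref{prop:branch}(i), there is a unique $t$ with $\ell_0(t)=\lambda$. By Propositions \ref{prop:ex} and \ref{prop:branch}(ii), the only possible minimizer of $F^\lambda$ is $u_{0,t}$.

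If $G_0(t)>\Eps$, then $u_{0,t}$ is not a minimizer, because $f(\lambda)\le\Eps$. If $G_0(t)\le\Eps$, then $u_{0,t}$ is a minimizer: otherwise $f(\lambda)<\Eps$, and a different minimizer would exist. By Proposition \ref{prop:branch}(i), existence is therefore equivalent to $\lambda\ge\Lambda$, and $0<\Lambda<N^2/2$ if $q=4$.

Let now $q=4$ and $\lambda\ge N^2/2$. The radial function $u=\sqrt{2s/N}\,e^{-sx}$ has unit mass and, for some $C>0$,
\[
F^\lambda(u)=\Big(\frac12-\frac\lambda{N^2}\Big)s^2-Cs^{\frac p2-1}\to-\infty\qquad\text{as }s\to+\infty. \qedhere
\]
\end{proof}

For the next proof, consider the density and the tail of Student's distribution with a real number $n>0$ of degrees of freedom,
\[
\rho_n(x)=\frac{\Gamma(\frac{n+1}2)}{\sqrt{\pi n}\,\Gamma(\frac n2)}\Big(1+\frac{x^2}n\Big)^{-\frac{n+1}2},\qquad Q_n(x)=\int_x^{+\infty}\rho_n(y)\,dy,
\]
and let $Q_\infty$ be the standard Gaussian tail. We use the following classical property, a proof of which is in \cite{P}:
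\begin{equation}\label{student}
Q_{n'}(x)<Q_n(x)\qquad\text{for all }x>0\text{ and }0<n<n'\le\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
\emph{Step 1. Monotonicity.} Put $n:=2\sigma=4/(p-2)$, so that $p/2=(n+2)/n$. The change of variable $y=\sqrt n\,s/\sqrt{1-s^2}$ shows that
\[
\frac{\I(t)}{2\I(0)}=Q_n\Big(\frac{\sqrt n\,t}{\sqrt{1-t^2}}\Big).
\]
Define $x_{n,N}>0$ by $Q_n(x_{n,N})=1/N$, and set
\[
L_N(p):=\frac{N\,x_{n,N}}{\sqrt{n+2}},\qquad p>2 .
\]
The equation defining $p_N$ reads $Q_n(\sqrt{n+2}/N)=1/N$, that is $L_N(p)=1$. Moreover, for $q=\frac p2+1$ and $p\ne6$, equation \eqref{tstar} becomes $N\I(t_*)=2\I(0)$. Then \eqref{Lambda} gives
\begin{equation}\label{LL}
\Lambda\big(p,\tfrac p2+1,N\big)=L_N(p).
\end{equation}

The quantile $x_{n,N}$ is continuous in $n$ and increasing in $N$. By \eqref{student}, it is decreasing in $n$. Hence $L_N(p)$ is continuous in $p$, strictly increasing in both $p$ and $N$, and tends to $0$ as $p\to2^+$. At $p=6$ we have $n=1$ and $Q_1(x)=\frac1\pi\operatorname{arccot}x$, whence
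\begin{equation}\label{L6}
L_N(6)=\frac N{\sqrt3}\cot\frac\pi N\ge1,\qquad\text{with equality if and only if }N=3 .
\end{equation}
It follows that $p_N$ exists, is unique and decreases strictly in $N$, with $p_3=6$. By Theorem \ref{thm:main} and \eqref{LL}, for $p<6$ ground states exist if and only if $L_N(p)\le1$, namely $p\le p_N$.

\emph{Step 2. Bounds on $p_4$.} The inequality $p<p_4$ is equivalent to $\int_0^t(1-s^2)^{\sigma-1}ds>\frac12\I(0)$ at $t^2=p/(p+32)$, and $p>p_4$ is equivalent to the reverse one. For $p=\frac83$ we have $\sigma=3$ and $t^2=\frac1{13}$, and the integral equals $\frac{2408}{2535\sqrt{13}}<\frac4{15}=\frac12\I(0)$. For $p=\frac52$ we have $\sigma=4$ and $t^2=\frac5{69}$, and the integral is at least $t-t^3>0.24>\frac8{35}=\frac12\I(0)$.

\emph{Step 3. Asymptotics.} Let $n=4/(p_N-2)$ and $x=\sqrt{n+2}/N$, so that $Q_n(x)=1/N$, and let $N\to+\infty$. Since $Q_\infty(x)<1/N$, we have $x\to+\infty$. Thus $n=N^2x^2-2\to+\infty$ and $x^2/n\to0$. Furthermore,
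\[
\rho_n(x+1)\le Q_n(x)\le\frac1x\int_x^{+\infty}y\rho_n(y)\,dy=\frac{n+x^2}{(n-1)x}\,\rho_n(x).
\]
As $\rho_n(0)\to(2\pi)^{-1/2}$, the logarithms of both bounds are asymptotic to $-x^2/2$. Hence $x^2\sim2\log N$ and $n\sim2N^2\log N$, which is the claim on $p_N$.

In particular $p_N\to2$, and (i) and (ii) follow from the previous steps. Finally, $p_{N_p+1}<p\le p_{N_p}$ gives $p-2\sim2/(N_p^2\log N_p)$ as $p\to2^+$. Then $|\log(p-2)|\sim2\log N_p$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We work with $F^\lambda$, and take $t_0,t_1$ from Proposition \ref{prop:branch}(iii).

\emph{Step 1. Existence.} For $t\in[t_1,1)$ we have $f(\ell_1(t))\le G_1(t)<\Eps$. Since $\ell_1(t)\to0$ as $t\to1$ and $f$ is non--increasing, $f(\lambda)<\Eps$ for all $\lambda>0$. Minimizers then exist by Proposition \ref{prop:ex}.

\emph{Step 2. Reduction to two candidates.} A radial minimizer must be $u_{0,t}$ with $t=\ell_0^{-1}(\lambda)$. A non--radial one is $u_{1,\tau}$, up to permutations, with $\ell_1(\tau)=\lambda$. By Proposition \ref{prop:h}(i), $\tau\ge t_0$. If $\tau<t_1$, then on $(\tau,t_1)$ we would have $\ell_1>\lambda$ and, by \eqref{logder}, $h_1'<0$. Then \eqref{dG} would give $F^\lambda(u_{1,t_1})<F^\lambda(u_{1,\tau})$, a contradiction. So $\tau\ge t_1$. Consequently $\lambda\le\ell_1(t_1)$, and $\tau$ is uniquely and continuously determined by $\lambda$.

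\emph{Step 3. There is only one transition.} Let $u,\tilde u$ be positive minimizers for $\lambda<\tilde\lambda$ respectively. Adding the inequalities $F^\lambda(u)\le F^\lambda(\tilde u)$ and $F^{\tilde\lambda}(\tilde u)\le F^{\tilde\lambda}(u)$, we get $u(0)\le\tilde u(0)$. In case of equality, $u$ would minimize both functionals. This is impossible, because a minimizer determines $\lambda$ through the vertex condition. Thus $u(0)<\tilde u(0)$. By Proposition \ref{prop:h}(ii), if $\tilde u$ is non--radial then so is $u$.

Let $\lambda_*$ be the supremum of the values of $\lambda$ that admit a non--radial minimizer. It is finite by Step 2. It is positive because $G_0(0)>\Eps$, so that the radial candidate is not a minimizer for small $\lambda$. By the above, all minimizers are non--radial for $\lambda<\lambda_*$, and all are radial for $\lambda>\lambda_*$.

The function $f$ is finite and concave, hence continuous. Letting $\lambda\to\lambda_*$ from either side, we see that both candidates of Step 2 are minimizers at $\lambda_*$. Since $\gamma<0$, the theorem follows with $\mu_*=\lambda_*^{1/\gamma}$.
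\end{proof}

If the two candidates have the same energy, they are both minimizers. Hence $\mu_*$ is the only mass for which the system
\begin{equation}\label{system}
\ell_0(t)=\ell_1(\tau)=\mu_*^\gamma,\qquad G_0(t)=G_1(\tau),\qquad t\in(0,1),\quad\tau\in[t_1,1)
\end{equation}
has a solution.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $\mu>\mu_\R$, then (a) and (d) provide $u\in H^1_\mu(S_N)$ with $E(u)<0$, and $F_{6,q}(u^s)\le s^2E(u)\to-\infty$.

Let $\mu\le\mu_\R$ and $u\in H^1_\mu(S_N)$. If $u(0)=0$, we extend each $u_i$ by zero and obtain $E(u)>0$ from (a). If $u(0)=h>0$, we claim that
\begin{equation}\label{sharp}
E(u)\ge\tfrac14C_{N,\mu}\,h^4 ,
\end{equation}
with equality for exactly one function for each $h$, which is radial and decreasing.

Since $\sigma=\frac12$, we have $\I(\cos\theta)=\theta$. Lemmas \ref{lem:piece} and \ref{lem:half} then give
\[
e(m,h)=\frac{h^4}{4\sqrt3}\cot\theta,\qquad\text{where}\quad\theta=\frac{\pi m}{\mu_\R},\quad t=\cos\theta .
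\]
The claim thus reduces to the following statement: if $\theta_1\ge\dots\ge\theta_N>0$ have sum $\Theta\le\pi$, then $\sum_i\cot\theta_i\ge N\cot(\Theta/N)$, with equality only if the angles coincide. For $\theta_1<\frac\pi2$ this holds by the strict convexity of the cotangent. Otherwise, $N\ge3$ implies $\theta_2<\frac\pi2$ and $\theta_1+\theta_2<\pi$. The quantity
\[
\cot\theta_1+\cot\theta_2=\frac{2\sin(\theta_1+\theta_2)}{\cos(\theta_1-\theta_2)-\cos(\theta_1+\theta_2)}
\]
decreases strictly when $\theta_1$ and $\theta_2$ are replaced by their mean, and this brings us back to the first case. So \eqref{sharp} is proved.

If $q<4$, the function $\frac14C_{N,\mu}h^4-\frac1qh^q$ has a negative minimum, attained only at $h=C_{N,\mu}^{-1/(4-q)}$. This gives (i).

If $q=4$, then \eqref{L6} shows that $C_{N,\mu}\ge1$, with equality only for $N=3$ and $\mu=\mu_\R$. So $F_{6,4}\ge0$ on $H^1_\mu(S_N)$, and the infimum is $0$ because $F_{6,4}(u^s)=s^2F_{6,4}(u)$. It is attained exactly when $C_{N,\mu}=1$ and equality holds in \eqref{sharp}, that is when $u_1=u_2=u_3=\phi_{\omega,1/2}$ for some $\omega>0$.
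\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

Throughout this section $p>6$ and $q>4$, so that $\Eps>0$. We combine Proposition \ref{prop:branch} with the fibering by dilations used in \cite{J,S}. Set
\[
P(u):=\frac d{ds}F^\lambda(u^s)\Big|_{s=1}=\|u'\|_2^2-\frac{p-2}{2p}\|u\|_p^p-\frac\lambda2|u(0)|^q .
\]
By \eqref{scale}, we have to study $d:=\inf\{F^\lambda(u):u\in H^1_1(S_N),\ P(u)=0\}$ for $\lambda=\mu^\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:super}]
\emph{Step 1. Fibering.} For $u\ne0$, the function $s^{-1}\frac d{ds}F^\lambda(u^s)$ has negative derivative and goes from $\|u'\|_2^2$ to $-\infty$. Hence
\[
\Psi(u):=\max_{s>0}F^\lambda(u^s)
\]
is attained at a single, nondegenerate point $s(u)$, and $s(u)-1$ has the sign of $P(u)$. In particular, $d=\inf_{H^1_1(S_N)}\Psi$. We record three properties.

First, $\max_sE(u^s)$ is a continuous increasing function of $\|u'\|_2^{p/2-1}/\|u\|_p^p$, and it equals $\Eps$ for the soliton of unit mass. So (b) and (d) give
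\begin{equation}\label{s1}
d\le\Eps\le\max_{s>0}E(u^s)\qquad\text{whenever }0<\|u\|_2\le1 .
\end{equation}

Second, suppose that $\theta:=\|u\|_2^{-1}>1$. The function $\sqrt\theta\,u(\cdot/\theta)$ has unit mass and the same kinetic energy as $u$. Its $L^p$ norm is larger, and its modulus at the vertex is not smaller. Thus
\begin{equation}\label{s2}
\Psi(u)>d\qquad\text{whenever }0<\|u\|_2<1 .
\end{equation}

Third, let $K:=F^\lambda-P/\nu$, where $\nu:=\min\{\frac p2-1,\frac q2\}>2$. Then $K$ is a combination of $\|u'\|_2^2$, $\|u\|_p^p$ and $|u(0)|^q$ with non--negative coefficients, the first being positive. Since $\Psi(u)=K(u^{s(u)})$,
\begin{equation}\label{s3}
\Psi(u)\le K(u)\qquad\text{whenever }u\ne0\text{ and }P(u)\le0,
\end{equation}
with equality only if $P(u)=0$.

\emph{Step 2. If $d<\Eps$, then $d$ is attained.} A minimizing sequence $(u_n)$ satisfies $K(u_n)\to d$, so it is bounded in $H^1$. Up to a subsequence, it converges weakly and locally uniformly to some $u$. Put $v_n:=u_n-u$. Then $v_n(0)\to0$, and the Brezis--Lieb lemma \cite{BL} gives
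\[
K(v_n)\to d-K(u),\qquad P(v_n)\to-P(u),\qquad\|v_n\|_2^2\to1-\|u\|_2^2 .
\]
Suppose that $u=0$ or $P(u)>0$. In both cases, for large $n$, we have $0<\|v_n\|_2\le1$ and $P(v_n)\le0$. By (b) and \eqref{trace}, the last inequality keeps $\|v_n'\|_2$ away from $0$. As $v_n(0)\to0$, it also keeps $\|v_n\|_p$ away from $0$. The maximum points $s_n$ of $s\mapsto E(v_n^s)$ are therefore bounded. By \eqref{s3} and \eqref{s1},
\[
d+o(1)\ge K(v_n)\ge F^\lambda(v_n^{s_n})=E(v_n^{s_n})+o(1)\ge\Eps+o(1),
\]
a contradiction. Hence $u\ne0$ and $P(u)\le0$, so that $d\le\Psi(u)\le K(u)\le d$. By \eqref{s2} and \eqref{s3}, $u$ has unit mass and $P(u)=0$. It is thus a minimizer.

\emph{Step 3. Conclusion.} By the implicit function theorem, $\Psi$ is of class $C^1$ away from $0$, and $\Psi'(u)=(F^\lambda)'(u)$ when $s(u)=1$. A minimizer $u$ is therefore a critical point of $F^\lambda$ on $H^1_1(S_N)$. So it satisfies the vertex condition, and $u_i''+|u_i|^{p-2}u_i=\omega u_i$ for a common $\omega\in\R$.

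The first integral $(u_i')^2=\omega u_i^2-\frac2p|u_i|^p$ shows that $\omega>0$ and that every nonzero $u_i$ is, up to sign, a piece of soliton. In particular $u(0)\neq0$. Continuity and the vertex condition then give $u=u_{J,t}$ with $\ell_J(t)=\lambda$, up to sign and permutations. Since $d\le\Eps$, Proposition \ref{prop:branch}(ii) forces $J=0$.

Thus the only possible minimizer is $u_{0,t}$ with $t=\ell_0^{-1}(\lambda)$, and $P(u_{0,t})=0$ by \eqref{ident}. If $G_0(t)>\Eps$, it is not a minimizer. If $G_0(t)\le\Eps$, it is one, since otherwise $d<\Eps$ and Step 2 would provide a different minimizer. By Proposition \ref{prop:branch}(i), $d$ is attained if and only if $\lambda\ge\Lambda$.

Finally, $\gamma$ now has the sign of $\frac p2+1-q$. For $q=\frac p2+1$ we have $\lambda=1$, whereas \eqref{LL} and \eqref{L6} give $\Lambda=L_N(p)>L_N(6)\ge1$.
\end{proof}

\begin{thebibliography}{99}

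\bibitem{ABD} R. Adami, F. Boni, S. Dovetta, \emph{Competing nonlinearities in NLS equations as source of threshold phenomena on star graphs}, J. Funct. Anal. 283 (2022), 109483. We refer to the version arXiv:2009.06424.

\bibitem{ACFN12} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{On the structure of critical energy levels for the cubic focusing NLS on star graphs}, J. Phys. A 45 (2012), 192001.

\bibitem{ACFN14} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Constrained energy minimization and orbital stability for the NLS equation on a star graph}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 1289--1310.

\bibitem{ACFN16} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Stable standing waves for a NLS on star graphs as local minimizers of the constrained energy}, J. Differential Equations 260 (2016), 7397--7415.

\bibitem{AST} R. Adami, E. Serra, P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations 54 (2015), 743--761.

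\bibitem{BBDT} D. Barbera, F. Boni, S. Dovetta, L. Tentarelli, \emph{Normalized solutions of one-dimensional defocusing NLS equations with nonlinear point interactions}, arXiv:2503.21700.

\bibitem{BD} F. Boni, S. Dovetta, \emph{Prescribed mass ground states for a doubly nonlinear Schr\"odinger equation in dimension one}, J. Math. Anal. Appl. 496 (2021), 124797.

\bibitem{BD2} F. Boni, S. Dovetta, \emph{Doubly nonlinear Schr\"odinger ground states on metric graphs}, Nonlinearity 35 (2022), 3283--3323.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, Providence, 2003.

\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

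\bibitem{P} I. Pinelis, \emph{Monotone tail and moment ratio properties of Student's family of distributions}, Math. Methods Statist. 24 (2015), 74--79; arXiv:1101.3289.

\bibitem{S} N. Soave, \emph{Normalized ground states for the NLS equation with combined nonlinearities}, J. Differential Equations 269 (2020), 6941--6987.

\end{thebibliography}

\end{document}
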